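\documentclass[3p]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{notation}[defi]{Notation}
\newtheorem{prop}[defi]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\length}{\operatorname{length}}
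\newcommand{\iso}{\cong}

\begin{document}

\begin{frontmatter}
\title{Unique lifting for $\SL_2(p^f)$ without derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Eisele's theorem that the blocks of $\SL_2(p^f)$ in defining characteristic lift uniquely to self-dual $p$-adic orders with prescribed rational data. This is the theorem behind Nebe's description of the basic order of $\Z_p[\zeta_{p^f-1}]\SL_2(p^f)$. We show that every lift contains a lift of the corresponding block of the Borel subgroup, and that this subalgebra determines it.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $q=p^f$ be a prime power and let $(K,\OO,k)$ be an unramified $p$-modular system with $k\supseteq\F_q$. Starting from Koshita's presentations \cite{Kos94,Kos98} of the basic algebra of $\SL_2(q)$ in characteristic $p$, Nebe \cite{Neb2,Nebp} constructed orders which she conjectured to be basic orders of $\OO\SL_2(q)$. Eisele \cite{Eis14} settled the conjecture by means of a unique lifting theorem. It says that a block of $k\SL_2(q)$ of maximal defect has at most one self-dual lift once a suitable semisimple $K$-span and a suitable bilinear form have been prescribed. We give a new proof of this theorem, under slightly weaker hypotheses (see Theorem \ref{thm_main}).

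The proof in \cite{Eis14}, which is the only one we know of, moves the problem to the Borel subgroup along the derived equivalences of Okuyama \cite{Oku} and Yoshii \cite{Yos}. This requires the lifting theory for tilting complexes of \cite{Eis12}, a computation of an algebraic group of outer automorphisms, and a Galois descent for derived equivalences. We use none of these. Our starting point is that the group algebra of $\SL_2(q)$, divided by that of the Borel subgroup, is a projective bimodule. Hence the smaller algebra lifts \emph{inside} any lift of the larger one. Two lifts can then be compared by ordinary restriction and induction, over the given field $k$. All we need to know about $\SL_2(q)$ is its Bruhat decomposition, its blocks and its simple modules. Since no derived equivalences appear, we do not reprove the further results of \cite{Eis14} that concern them.

Several ingredients have known sources. The idea of reducing to the Borel subgroup is Eisele's. Section \ref{sec_borel} is a condensed version of \cite[Section 5]{Eis14}, in which one determinant replaces his computation with lattice indices. The relations $X_i^p=pX_{i+1}$ found there have the shape of Raynaud's equations \cite{Ray}. Proposition \ref{prop_sub} is the usual obstruction argument for the stability of a subalgebra (see \cite{Ric} for Lie algebras). Restriction to the Borel subgroup is a standard example of a stable equivalence of Morita type in the sense of Brou\'e \cite{Bro}, and Proposition \ref{prop_ext} adapts Linckelmann's argument \cite{Lin96} for stable equivalences that preserve simple modules. Proposition \ref{prop_exc} uses the Brauer--Suzuki method of exceptional characters. We prove each of these steps in full.

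\section{Notation and prerequisites}

From now on $\OO$ is a complete discrete valuation ring of characteristic zero with maximal ideal $p\OO$, field of fractions $K$ and residue field $k\supseteq\F_q$. We extend the valuation $\nu_p$ to an algebraic closure $\bar K$, with $\nu_p(p)=1$.

\begin{notation}
\begin{itemize}
\item Modules are finitely generated, and are right modules unless stated otherwise. A bar over an order, a lattice or a map denotes reduction modulo $p$.
\item A \emph{lift} of a finite-dimensional $k$-algebra $R$ is an $\OO$-order $\Lambda$ together with an identification $\bar\Lambda=R$. We write $K\Lambda$ for $K\otimes_\OO\Lambda$.
\item For a semisimple $K$-algebra $A$, we write $\Irr(A)$ for the set of irreducible characters of $\bar K\otimes_K A$, and $\langle-,-\rangle$ for the bilinear form with orthonormal basis $\Irr(A)$. An element $u\in Z(A)$ acts in the representation $\chi$ by a scalar $u_\chi$. This identifies $Z(A)$ with the Galois-equivariant functions $\Irr(A)\to\bar K$.
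\item If $R$ is split and $K\Lambda$ is semisimple, the \emph{decomposition matrix} of $\Lambda$ has entries $\chi(\epsilon_L)$. Here $\chi\in\Irr(K\Lambda)$, and $\epsilon_L\in\Lambda$ is a primitive idempotent belonging to the simple $R$-module $L$.
\end{itemize}
\end{notation}

\begin{defi}
For $u\in Z(A)^\times$ put $T_u:=\sum_{\chi\in\Irr(A)}u_\chi\chi:A\to K$. A full order $\Lambda\subset A$ is \emph{self-dual} with respect to $T_u$ if
\[
\Lambda=\{a\in A\mid T_u(a\Lambda)\subseteq\OO\}.
\]
Equivalently, $(a,b)\mapsto T_u(ab)$ is integral on $\Lambda$ and non-degenerate modulo $p$.
\end{defi}

\begin{defi}
Let $\Lambda$ be a lift of $R$. We call $(\Lambda,u)$ \emph{admissible} if
\begin{enumerate}
\item $K\Lambda$ is semisimple and $Z(\Lambda)\to Z(R)$ is surjective,
\item $\Lambda$ is self-dual with respect to $T_u$, and $\nu_p(u_\chi)\geq-f$ for all $\chi\in\Irr(K\Lambda)$.
\end{enumerate}
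\end{defi}

As $Z(\Lambda)$ is a pure sublattice of $\Lambda$, surjectivity in the first condition is equivalent to $\dim_KZ(K\Lambda)=\dim_kZ(R)$. We will apply the following standard facts to bimodules, that is, over enveloping orders.

\begin{lemma}\label{lem_proj}
Let $\Omega$ be an order with $\bar\Omega$ self-injective, and let $M$ be an $\Omega$-lattice.
\begin{enumerate}
\item[(a)] If $\bar M$ is projective, then so is $M$.
\item[(b)] $\Ext^1_\Omega(M,Q)=0$ for every projective $\Omega$-module $Q$.
\item[(c)] If $M$ has no non-zero projective summand, then $\bar M\cdot\Soc(\bar\Omega)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), lift $\bar M$ to a projective module and apply Nakayama's lemma. For (b), note that $\Ext^1_\Omega(M,Q)/p$ embeds in $\Ext^1_{\bar\Omega}(\bar M,\bar Q)=0$. For (c), suppose $\bar M\cdot\Soc(\bar\Omega)\neq0$. Indecomposable projective $\bar\Omega$-modules have simple socle, so one of them embeds in $\bar M$. This lifts to an embedding $Q\to M$ with $Q$ projective and torsion-free cokernel, which splits by (b).
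\end{proof}

\section{Transfer of lifts to a subalgebra}\label{sec_transfer}

In this section $S\subseteq R$ are symmetric $k$-algebras with the same unit. We assume that $R$ is split, that $S$ is indecomposable and not semisimple, and that
\begin{equation}\label{eq_hyp}
R/S\ \text{ and }\ \ker(R\otimes_SR\to R)\ \text{ are projective bimodules over $S$ and $R$ respectively.}
\end{equation}

\begin{prop}\label{prop_sub}
Every lift $\Lambda$ of $R$ has a subalgebra $\Gamma$ which is a pure sublattice with $\bar\Gamma=S$. For any such $\Gamma$ we have
\begin{equation}\label{eq_split}
\Lambda\iso\Gamma\oplus P\qquad\text{and}\qquad\Lambda\otimes_\Gamma\Lambda\iso\Lambda\oplus P_1,
\end{equation}
where $P$ is a projective $\Gamma$-bimodule and $P_1$ is a projective $\Lambda$-bimodule.
\end{prop}
\begin{proof}
Write $\Lambda=V\oplus W$ as $\OO$-modules, with $\bar V=S$. Then $VV\subseteq V+p^n\Lambda$ holds for $n=1$. Suppose it holds for some $n\geq1$. For $a,b\in V$ write
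\[
ab=\mu(a,b)+p^nc(a,b)\qquad\text{with }\mu(a,b)\in V,\ c(a,b)\in W.
\]
Comparing the $W$-components in the associative law shows that $\bar c:S\times S\to R/S$ is a Hochschild $2$-cocycle. The bimodule $R/S$ is projective, hence injective, so $\bar c$ is a coboundary. Thus there is a linear map $h:V\to W$ with
\[
c(a,b)\equiv ah(b)-h(\mu(a,b))+h(a)b\pmod{V+p\Lambda}.
\]
It follows that
\[
(a-p^nh(a))(b-p^nh(b))\equiv\mu(a,b)-p^nh(\mu(a,b))\pmod{p^nV+p^{n+1}\Lambda}.
\]
So $V':=\{a-p^nh(a)\mid a\in V\}$ is a complement of $W$ which agrees with $V$ modulo $p^n$ and satisfies $V'V'\subseteq V'+p^{n+1}\Lambda$. Iterating and passing to the limit, we obtain a multiplicatively closed complement $\Gamma$ of $W$ with $\bar\Gamma=S$. It contains some $\gamma\equiv1\pmod p$, and hence it contains $1=\lim\gamma^{p^n}$.

By \eqref{eq_hyp} and Lemma \ref{lem_proj}(a), $\Lambda/\Gamma$ is a projective bimodule. This gives the first isomorphism. In particular $\Lambda$ is projective over $\Gamma$ on either side, so $\Lambda\otimes_\Gamma\Lambda$ is a lattice. The kernel of $\Lambda\otimes_\Gamma\Lambda\to\Lambda$ is then projective for the same reason, and it splits off by Lemma \ref{lem_proj}(b).
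\end{proof}

We write $\Res$ and $\Ind$ for restriction and induction between $\Gamma$ and $\Lambda$. When both $K$-spans are semisimple, these are adjoint with respect to $\langle-,-\rangle$.

\begin{prop}\label{prop_adm}
If $(\Lambda,u)$ is admissible, then so is $(\Gamma,v)$, where
\begin{equation}\label{eq_v}
v_\psi:=\sum_{\chi\in\Irr(K\Lambda)}\langle\Res\chi,\psi\rangle\,u_\chi\qquad(\psi\in\Irr(K\Gamma)).
\end{equation}
\end{prop}
\begin{proof}
The separable algebra $K\Lambda$ is a projective bimodule over itself, hence over $K\Gamma$. So its summand $K\Gamma$ is a projective $K\Gamma$-bimodule, and $K\Gamma$ is semisimple.

The exact sequence $Z(\Lambda)\to Z(R)\to\HH^1(\Lambda)\xrightarrow{\,p\,}\HH^1(\Lambda)$ shows that $Z(\Lambda)\to Z(R)$ is onto if and only if $\HH^1(\Lambda)$ is torsion-free (cf.\ \cite[Section 2]{Lin15}). The same holds for $\Gamma$. By \eqref{eq_split} and Shapiro's lemma, $\HH^1(\Gamma)$ is a direct summand of
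\[
\Ext^1_{\Gamma^{\rm op}\otimes\Gamma}(\Gamma,\Lambda)\iso\Ext^1_{\Lambda^{\rm op}\otimes\Lambda}(\Lambda\otimes_\Gamma\Lambda,\Lambda)\iso\HH^1(\Lambda).
\]
Hence $Z(\Gamma)\to Z(S)$ is onto.

By construction $T_v$ is the restriction of $T_u$, and $\nu_p(v_\psi)\geq-f$. It remains to show that $T_v$ is non-degenerate modulo $p$. The form $T_u$ identifies $R$ with its dual $S^*\oplus\bar P^*$. The inclusion of $S$ thus becomes a split monomorphism of bimodules $(\alpha,\beta):S\to S^*\oplus\bar P^*$, where $\alpha$ is the map defined by $T_v$. Write $\mathrm{id}_S=\alpha'\alpha+\beta'\beta$. The bimodule $\bar P^*$ is projective and $S$ is not, so $\beta'\beta$ is not invertible. The endomorphism ring $Z(S)$ is local, so $\alpha'\alpha$ is invertible. Hence $\alpha$ is injective.
\end{proof}

Now let $B$ be a non-semisimple block of $R$. For a lift $\Lambda$ of $R$, we denote the block of $\Lambda$ that lifts $B$ by $\Lambda_B$.

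\begin{prop}\label{prop_ext}
Let $\Gamma\subseteq\Lambda$ and $\Gamma'\subseteq\Lambda'$ be as in Proposition \ref{prop_sub}, and let $\sigma:\Gamma\to\Gamma'$ be an isomorphism. Assume that twisting by $\bar\sigma$ fixes the isomorphism class of $L|_S$ for every simple $B$-module $L$. Then there is an isomorphism $\varphi:\Lambda'_B\to\Lambda_B$ with $L_\varphi\iso L$ for all such $L$, and
\begin{equation}\label{eq_M}
M:=\Lambda_B\otimes_\Gamma{}_\sigma(\Lambda'_B)\iso(\Lambda_B)_\varphi\oplus(\text{a projective bimodule}).
\end{equation}
Here a subscript denotes the twist of the action by the indicated map.
\end{prop}
\begin{proof}
The bimodule $M$ is projective on each side. Write $M=M_0\oplus Q$, where $Q$ is a projective bimodule and $M_0$ has no non-zero projective summand. Let $L$ be a simple $B$-module; it is not projective. The assumption on $\sigma$ and \eqref{eq_split} give
\[
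L\otimes_{\Lambda_B}M\iso L\otimes_SB\iso L\oplus(\text{a projective module}).
\]
By Lemma \ref{lem_proj}(c) we have $\Soc(B)\,\bar M_0\,\Soc(B)=0$. View $L$ as a right ideal inside $\Soc(B)$. As $\bar M_0$ is flat on the left, $L\otimes_B\bar M_0\iso L\bar M_0$. This module is annihilated by $\Soc(B)$, so it has no non-zero projective summand. Since $L\otimes_B\bar Q$ is projective, the Krull--Schmidt theorem yields
\[
L\otimes_B\bar M_0\iso L.
\]

Comparing dimensions, we see that the projective left module $M_0$ contains $\Lambda_B\epsilon_L$ exactly $\dim_kL$ times, for each $L$. So it is free of rank one. Hence $M_0\iso(\Lambda_B)_\varphi$ for some homomorphism $\varphi:\Lambda'_B\to\Lambda_B$, and $L_\varphi\iso L$. As a right $B$-module, $\bar M_0$ is projective and maps onto every $L_\varphi\iso L$. It is therefore a generator, and in particular faithful. So $\bar\varphi:B\to B$ is injective, and $\varphi$ is an isomorphism.
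\end{proof}

\section{The algebra $k\Delta_2(p^f)$ and its lifts}\label{sec_borel}

Let $G=\SL_2(q)$ and let $H=\Delta_2(q)$ be its subgroup of upper triangular matrices. Then $H=U\rtimes C$, where $U$ consists of the matrices $g(a)=\left[\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right]$ and $C$ is the diagonal subgroup. Put
\[
d:=|Z(G)|=\gcd(2,q-1)\qquad\text{and}\qquad\kappa:=(q-1)/d.
\]
In this section we assume $q>3$, which means $\kappa\geq2$. Fix a primitive idempotent $e\in kZ(G)$ and set $S:=kHe$.

For $0\leq n\leq q-1$ with $p$-adic digits $n_0,\dots,n_{f-1}$, write $x^{[n]}:=\prod_ix_i^{n_i}$. The assignment
\begin{equation}\label{eq_exp}
g(a)\longmapsto\prod_{i=0}^{f-1}\exp(a^{p^i}x_i)=\sum_{n=0}^{q-1}\frac{a^n}{n_0!\cdots n_{f-1}!}\,x^{[n]},
\end{equation}
with the exponential truncated below degree $p$, defines a homomorphism
\[
kU\longrightarrow k[x_0,\dots,x_{f-1}]/(x_0^p,\dots,x_{f-1}^p).
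\]
It is bijective because the Vandermonde matrix $(a^n)$ is invertible, and we treat it as an identification. Conjugation by $\diag(c,c^{-1})$ sends $g(a)$ to $g(c^2a)$, so it multiplies $x_i$ by $c^{2p^i}$. Hence the $\kappa$ primitive idempotents $e_j$ of $kCe$ can be indexed by $j\in\Z/\kappa\Z$ in such a way that
\[
e_jx_i=x_ie_{j+p^i}.
\]
The elements $e_jx^{[n]}\in e_jSe_{j+n}$ form a basis of $S$. We put $z:=x^{[\kappa]}=(x_0\cdots x_{f-1})^{(p-1)/d}$.

\begin{lemma}\label{lem_S}
\begin{enumerate}
\item[(a)] $\dim_ke_jSe_l=d+\delta_{jl}$.
\item[(b)] $e_jSe_j=k[z]e_j$ and $e_jSe_{j+p^i}=k[z]e_jx_i$.
\item[(c)] $Z(S)$ is local of dimension $\kappa+d$, and it contains $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), count the integers $0\leq n\leq d\kappa$ in a residue class modulo $\kappa$. Part (b) follows from (a), because $z^a=x^{[a\kappa]}$ for $a\leq d$, and $z^ax_i=x^{[a\kappa+p^i]}$ for $a<d$. A central element commutes with the $e_j$, so it has the form $\sum_j\sum_{a\leq d}c_{j,a}e_jz^a$. Since $z^dx_i=0$, such an element commutes with all $x_i$ if and only if $c_{j,a}$ is independent of $j$ for each $a<d$. This proves (c).
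\end{proof}

Let $(\Gamma,v)$ be an admissible lift of $S$. We lift the $e_j$ to orthogonal idempotents of $\Gamma$, denoted by the same symbols.

\begin{lemma}\label{lem_dec}
The set $\Irr(K\Gamma)$ consists of $\kappa$ characters $\lambda_j$ with $\lambda_j(e_l)=\delta_{jl}$, and $d$ characters $\theta$ with $\theta(e_l)=1$ for all $l$. Consequently
\[
K\Gamma\iso K^\kappa\oplus E^{\kappa\times\kappa},
\]
where $E$ is a commutative semisimple $K$-algebra of dimension $d$, and $e_j$ corresponds to the sum of the $j$-th unit vector and the $j$-th diagonal matrix unit.
\end{lemma}
\begin{proof}
By Lemma \ref{lem_S} there are $\kappa+d$ characters, and $\sum_\psi\psi(e_j)\psi(e_l)=d+\delta_{jl}\leq3$. So each $\psi(e_j)$ is $0$ or $1$. The sets $\Psi_j:=\{\psi\mid\psi(e_j)=1\}$ cover $\Irr(K\Gamma)$, have $d+1$ elements, and any two of them share $d$ elements. For $j\neq0$ let $\lambda_j$ be the element of $\Psi_j\setminus\Psi_0$. There are $\kappa-1$ characters outside $\Psi_0$, so these $\lambda_j$ are distinct. Hence $\Psi_j\cap\Psi_l\subseteq\Psi_0$ for $j\neq l$, and comparing sizes shows that all these intersections coincide. The characters in this common intersection are the $\theta$, and the remaining element of $\Psi_0$ is $\lambda_0$.

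Each $\lambda_j$ is Galois-stable of degree one, so it gives a direct factor $K$. In every other simple factor, the $e_j$ are $\kappa$ orthogonal idempotents of rank one over $\bar K$. This gives the last assertion.
\end{proof}

We write $v_E$ for the component of $v$ in $E$.

\begin{thm}[Unique lifting for $S$]\label{thm_borel}
Let $(\Gamma,v)$ and $(\Gamma',v')$ be admissible lifts of $S$, with associated algebras $E$ and $E'$. If $p$ is odd, assume that we are given an isomorphism $E\to E'$ which maps $v_E$ to $v'_{E'}$. Then there is an isomorphism $\sigma:\Gamma\to\Gamma'$ which maps each $e_j$ to the corresponding idempotent of $\Gamma'$ and induces the given map on $E$.
\end{thm}
\begin{proof}
We first analyse $\Gamma$. Let $D$ be the projection of $Z(\Gamma)$ to $E$, and let $\DD$ be the ring of diagonal $\kappa\times\kappa$-matrices over $D$. For $i\geq0$ put
\[
\Gamma_i:=\bigoplus_je_j\Gamma e_{j+p^i}\subset E^{\kappa\times\kappa}.
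\]
Note that $\Gamma_f=\Gamma_0$. For $0\leq i<f$ choose a lift $X_i\in\Gamma_i$ of $x_i$, and set $X_f:=X_0$. Since $Z(\Gamma)$ maps onto $Z(S)$, Lemma \ref{lem_S}(b) and Nakayama's lemma give
\[
e_j\Gamma e_j=Z(\Gamma)e_j\qquad\text{and}\qquad\Gamma_i=\DD X_i.
\]
In particular $X_i$ is an invertible monomial matrix over $E$, so it normalizes $\DD$.

\emph{Step 1: the diagonal.} The matrix
\begin{equation}\label{eq_Y}
Y:=(X_0\cdots X_{f-1})^{(p-1)/d}=\diag(y_0,\dots,y_{\kappa-1})
\end{equation}
lifts $z$, so $e_j\Gamma e_j=\OO e_j+Ye_j\Gamma e_j$. Hence $D=\OO+y_jD$, and the intersection of $e_j\Gamma e_j$ with $E^{\kappa\times\kappa}$ is $y_jD$, placed in position $(j,j)$. By self-duality this intersection is also equal to
\begin{equation}\label{eq_I}
I:=\{a\in E\mid\tau(aD)\subseteq\OO\},\qquad\text{where }\tau(a):=\tr_{E/K}(v_Ea).
\end{equation}
Thus $I=y_jD$ for all $j$, and $D=\OO+I$. As $qv_E$ is integral, we have $q\in I$. So $D/I$ is a quotient of $\OO/q\OO$, and $\length_\OO D/I\leq f$.

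\emph{Step 2: a determinant.} For an invertible $X\in E^{\kappa\times\kappa}$, let $\nu(X)$ be the valuation of its determinant as a $K$-linear map on $E^\kappa$. Then $\nu(p)=d\kappa$. On $\DD$ we have $\nu\geq0$, with equality exactly on $\DD^\times$. By Step 1,
\[
\nu(Y)=\kappa\cdot\length_\OO D/I\leq\kappa f.
\]
Since $x_i^p=0$, we have $X_i^p\in p\Gamma_{i+1}$, say $X_i^p=p\,c_iX_{i+1}$ with $c_i\in\DD$. Applying $\nu$ and summing over $0\leq i<f$ gives
\[
d\kappa f+\sum_i\nu(c_i)=(p-1)\sum_i\nu(X_i)=d\,\nu(Y)\leq d\kappa f.
\]
So all $c_i$ lie in $\DD^\times$.

\emph{Step 3: a single generator.} Let $X$ be any generator of the $\DD$-module $\Gamma_0$. By Step 2 we may redefine
\begin{equation}\label{eq_rec}
X_0:=X,\qquad X_{i+1}:=p^{-1}X_i^p\quad(0\leq i<f),
\end{equation}
and still have $\Gamma_i=\DD X_i$ for $0\leq i\leq f$. This multiplies $Y$ by an element of $\DD^\times$. Now \eqref{eq_Y} reads $Y=p^{-r}X^\kappa$, with an integer $r$ that depends only on $q$. The underlying permutation of $X$ is a $\kappa$-cycle, so $X^\kappa$ is the scalar matrix given by the product of the $\kappa$ non-zero entries of $X$. Thus $Y$ is a scalar $y$, and $I=yD$. The product of the relations $X_i^p=pX_{i+1}$ is $y^dX_0=qX_f$. Both $X_0$ and $X_f$ generate $\Gamma_0$, so
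\begin{equation}\label{eq_y}
y^d\in qD^\times.
\end{equation}

\emph{Step 4: comparison.} Identify $E$ with $E'$, and $K\Gamma$ with $K\Gamma'$ as in Lemma \ref{lem_dec}. Use primes for the data attached to $\Gamma'$. If $p=2$, then $d=1$ and \eqref{eq_y} says that $I=q\OO=I'$. If $p$ is odd, then $\tau=\tau'$, and $yy'/q$ is integral by \eqref{eq_y}. Therefore $\tau(II')\subseteq\OO$. We also have $\tau(I')\subseteq\OO$ and $D=\OO+I$, so \eqref{eq_I} gives $I'\subseteq I$. By symmetry $I=I'$.

In both cases $D=\OO+I=D'$, and $y'\in yD^\times$. After multiplying one entry of $X'$ by a unit of $D$, we may assume $y'=y$. The entries of $X$ and those of $X'$ then have the same product, so $X$ and $X'$ are conjugate by an invertible diagonal matrix over $E$. Let $\sigma$ be this conjugation, extended by the identity on $K^\kappa$. It fixes the $e_j$, and by \eqref{eq_rec} it maps $\Gamma_i$ onto $\Gamma'_i$. By Nakayama's lemma the $e_j$ and the $\Gamma_i$ generate $\Gamma$, and likewise for $\Gamma'$. Hence $\sigma(\Gamma)=\Gamma'$.
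\end{proof}

\section{Unique lifting for $\SL_2(p^f)$}

We use two classical facts (see \cite[Chapters 7 and 10]{Bon}). Put $R:=kGe$.
\begin{enumerate}
\item If $e$ belongs to the non-trivial character of $Z(G)$, then $R$ is a block of maximal defect. Otherwise $R$ is the direct sum of the principal block and the Steinberg block $k^{q\times q}$.
\item The simple $kG$-modules are the modules $\bigotimes_{i=0}^{f-1}\Sym^{n_i}(k^2)^{(i)}$ with $0\leq n_i<p$, where $(i)$ denotes the $i$-th Frobenius twist. They are absolutely simple.
\end{enumerate}
Until Theorem \ref{thm_main} we continue to assume $q>3$.

\begin{lemma}\label{lem_RS}
\begin{enumerate}
\item[(a)] The pair $S\subseteq R$ satisfies the assumptions of Section \ref{sec_transfer}. Moreover, $R/S\iso\bigoplus_jSe_j\otimes_ke_{j^*}S$ for some permutation $j\mapsto j^*$ of $\Z/\kappa\Z$.
\item[(b)] An automorphism of $S$ that fixes every $e_j$ fixes the isomorphism class of $L|_S$ for every simple $R$-module $L$.
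\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $G=H\sqcup HsH$, where $s$ normalizes $C$ and $H\cap sHs^{-1}=C$. Hence $kG/kH\iso kH\otimes_{kC}s\,kH$. This gives the formula for $R/S$, with $e_{j^*}=s^{-1}e_js$. The multiplication map $kG\otimes_{kH}kG\to kG$ is obtained by inducing the augmentation $k[G/H]\to k$ from the diagonal subgroup to $G\times G$. The kernel of the augmentation is free over the Sylow subgroup $U$, so it is projective. This proves \eqref{eq_hyp}. Finally, $S$ is indecomposable and not semisimple by Lemma \ref{lem_S}(c).

(b) On the factor $\Sym^{n_i}(k^2)^{(i)}$ of $L$, the element $g(a)$ acts as $\exp(a^{p^i}N_i)$. Here $N_i$ is a single nilpotent Jordan block of size $n_i+1$, and it has a cyclic vector that is an eigenvector of $C$. By \eqref{eq_exp}, $x_i$ acts on $L$ as $N_i$. Therefore
\[
L|_S\iso e_jS\Big/\sum_ie_j(x_iS)^{n_i+1}\qquad\text{for some }j.
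\]
By Lemma \ref{lem_S}(b), the ideal $x_iS=Sx_i$ is generated by $\bigoplus_le_lSe_{l+p^i}$. So it is stable under the automorphism, and the claim follows.
\end{proof}

To apply Theorem \ref{thm_borel} for odd $p$, we still have to recover $E$ and $v_E$ from the rational data.

\begin{prop}\label{prop_exc}
Let $p$ be odd. Let $(\Lambda,u)$ and $(\Lambda',u)$ be admissible lifts of $R$ with the same $K$-span and the same element $u$. Let $(\Gamma,v)$ and $(\Gamma',v')$ be obtained from them by Propositions \ref{prop_sub} and \ref{prop_adm}. Then the non-linear characters $\theta_\pm$ of $K\Gamma$ and $\theta'_\pm$ of $K\Gamma'$ can be labeled so that
\[
\Ind(\theta_+-\theta_-)=\Ind(\theta'_+-\theta'_-),
\]
and $\theta_\pm\mapsto\theta'_\pm$ defines an isomorphism $E\to E'$ that maps $v_E$ to $v'_{E'}$.
\end{prop}
\begin{proof}
By Lemma \ref{lem_RS}(a), the bimodule $P$ in \eqref{eq_split} is $\bigoplus_j\Gamma e_j\otimes e_{j^*}\Gamma$. By Lemma \ref{lem_dec}, $e_l\Gamma$ affords $\lambda_l+\theta_++\theta_-$. Hence
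\begin{equation}\label{eq_mackey}
\Res\Ind(\theta_+-\theta_-)=\theta_+-\theta_-\qquad\text{and}\qquad\Res\Ind\lambda_j=\lambda_j+\lambda_{j^*}+\theta_++\theta_-.
\end{equation}
So $\Ind(\theta_+-\theta_-)$ has norm $2$ and degree $0$. It therefore equals $\chi_+-\chi_-$, for two irreducible characters $\chi_\pm$ of equal degree. For $\chi\in\Irr(K\Lambda)$ put $m(\chi):=\langle\Res\chi,\theta_++\theta_-\rangle$. By reciprocity, $m(\chi)$ is odd exactly when $\chi\in\{\chi_+,\chi_-\}$, and \eqref{eq_v} becomes
\begin{equation}\label{eq_vtheta}
2v_{\theta_\pm}=\sum_\chi m(\chi)u_\chi\pm(u_{\chi_+}-u_{\chi_-}).
\end{equation}

We claim that $m(\chi)$ depends only on the degree of $\chi$:
\begin{equation}\label{eq_m}
m(\chi)=2\ \text{ if }\chi(1)=q+1,\qquad m(\chi)=\lfloor\chi(1)/\kappa\rfloor\ \text{ otherwise.}
\end{equation}
Write $\chi(1)=\kappa\,m(\chi)+\ell$, where $\ell$ is the number of linear constituents of $\Res\chi$, counted with multiplicity. Suppose $\ell\geq2$, and let $\lambda_j$ be one of them. Then $\chi$ occurs in $\Ind\lambda_j$, and by \eqref{eq_mackey} it accounts for both linear constituents of $\Res\Ind\lambda_j$. Any further constituent of $\Ind\lambda_j$ would contribute another $\lambda_j$. So $\chi=\Ind\lambda_j$, which has $\ell=2$ and degree $2\kappa+2=q+1$.

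If $\chi(1)\neq q+1$, it follows that $\ell\leq1<\kappa$, as required. If $\chi(1)=q+1$, then $\kappa(m(\chi)-2)=2-\ell$ with $0\leq\ell\leq2$. This forces $m(\chi)=2$ unless $\kappa=2$ and $m(\chi)=3$. In that case $q=5$, and both $\chi_+$ and $\chi_-$ have degree $6$. This is impossible, as $\dim_kR=60<2\cdot6^2$. So \eqref{eq_m} holds.

Thus $\Lambda$ and $\Lambda'$ give the same function $m$, and hence the same set $\{\chi_+,\chi_-\}$. Label $\theta'_\pm$ so that $\Ind(\theta'_+-\theta'_-)=\chi_+-\chi_-$. Induction commutes with the Galois action, so the bijection $\theta_\pm\mapsto\theta'_\pm$ is Galois-equivariant and defines an isomorphism $E\to E'$. By \eqref{eq_vtheta} it maps $v_E$ to $v'_{E'}$.
\end{proof}

\begin{thm}[Unique lifting]\label{thm_main}
Let $q=p^f$ be any prime power and let $B$ be a block of $k\SL_2(q)$ of maximal defect. Let $A$ be a finite-dimensional semisimple $K$-algebra with $\dim_KZ(A)=\dim_kZ(B)$, and let $u\in Z(A)^\times$ satisfy $\nu_p(u_\chi)\geq-f$ for all $\chi\in\Irr(A)$. Suppose that $\Lambda_B,\Lambda'_B\subset A$ are full orders which lift $B$ and are self-dual with respect to $T_u$. Then the following hold.
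\begin{enumerate}
\item Some $K$-algebra automorphism of $A$ maps $\Lambda'_B$ onto $\Lambda_B$.
\item If the two lifts have the same decomposition matrix, with rows indexed by $\Irr(A)$ and columns by the simple $B$-modules, then they are conjugate by a unit of $A$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose first that $q\leq3$. Then $G$ is $S_3$ or $Q_8\rtimes C_3$, and $B$ is a matrix ring over $k[x]/(x^p)$. Lifting matrix units gives $\Lambda_B=Z^{n\times n}$, where $Z=\OO[x]$ is a full order in $Z(A)$. It is self-dual for the form $\tr_{Z(A)/K}(u\,\cdot)$. Let $\mathfrak r$ be the radical of the maximal order of $Z(A)$. Since $x^p\in pZ$, we have $Z\subseteq\OO+\mathfrak r$. On the other hand, $pu$ is integral and $\tr_{Z(A)/K}(\mathfrak r)\subseteq p\OO$, so self-duality gives $\mathfrak r\subseteq Z$. Hence $Z=\OO+\mathfrak r$, and the same holds for $\Lambda'_B$. Any two systems of $n\times n$ matrix units in $A$ are conjugate, so both assertions follow.

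Now let $q>3$, and choose $e$ so that $B$ is a block of $R$. If $R=B$, put $\Lambda:=\Lambda_B$. Otherwise put $\Lambda:=\Lambda_B\oplus\OO^{q\times q}$ and extend $u$ by $1$. Define $\Lambda'$ in the same way. Then $(\Lambda,u)$ and $(\Lambda',u)$ are admissible lifts of $R$ with the same $K$-span. By Lemma \ref{lem_RS}(a) and Propositions \ref{prop_sub} and \ref{prop_adm}, they contain admissible lifts $\Gamma$ and $\Gamma'$ of $S$. Theorem \ref{thm_borel}, together with Proposition \ref{prop_exc} when $p$ is odd, gives an isomorphism $\sigma:\Gamma\to\Gamma'$ whose reduction fixes every $e_j$. By Lemma \ref{lem_RS}(b) and Proposition \ref{prop_ext}, there is an isomorphism $\varphi:\Lambda'_B\to\Lambda_B$ that fixes the classes of the simple modules. Its $K$-linear extension proves the first assertion.

For the second, let $\chi\in\Irr(A)$ and put $\xi:=\chi-\chi\circ\varphi$. The decomposition matrices agree and $\varphi$ fixes the simple modules, so $\xi$ vanishes on all idempotents of both orders. Hence tensoring with a projective bimodule sends $\xi$ to zero, and \eqref{eq_split} gives $\Ind\Res\xi=\xi$. Suppose $\xi\neq0$. Then $\Res\xi$ has norm $2$ and vanishes on the $e_j$. By Lemma \ref{lem_dec}, $p$ is odd and $\Res\xi=\pm(\theta_+-\theta_-)$. Now \eqref{eq_M} and Proposition \ref{prop_exc} give
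\[
\xi\circ\varphi=\pm\Ind(\theta'_+-\theta'_-)=\pm\Ind(\theta_+-\theta_-)=\xi.
\]
This says that $\chi+\chi\circ\varphi^2=2\,\chi\circ\varphi$, which forces $\chi=\chi\circ\varphi$, a contradiction. So $\varphi$ fixes every character, and hence fixes $Z(A)$ pointwise. It is inner by the Skolem--Noether theorem.
\end{proof}

\begin{remark}
The first assertion contains \cite[Corollary 7.15]{Eis14}. There it is assumed in addition that $\nu_p(u_\chi)=-f$ for all $\chi$, and that a totally ramified extension of $K$ splits $A$.

The words ``up to conjugacy'' in that statement have to be read as conjugacy under automorphisms of $A$, that is, as isomorphism, in agreement with the introduction of \cite{Eis14}. Inner automorphisms do not suffice without a condition such as the one in our second assertion. For example, the faithful block of $\Z_7\SL_2(7)$ has two Wedderburn components $\Q_7^{6\times6}$, and exactly one of the two representations stays irreducible modulo $7$. Interchanging these components fixes $u=(\chi(1)/|G|)_\chi$. It produces a second order that satisfies all the hypotheses and is not conjugate to the first by a unit.
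\end{remark}

We finish with the form of the theorem that applies to basic orders.

\begin{corollary}\label{cor_basic}
Let $\Lambda_0$ be the basic order of a block of $\OO\SL_2(q)$ of maximal defect, and put $u_\chi:=\chi(1)/|\SL_2(q)|$, where $\chi(1)$ is the degree of the group character. Let $N\subset K\Lambda_0$ be a full order which lifts $\bar\Lambda_0$, has the same decomposition matrix as $\Lambda_0$, and is self-dual with respect to $T_u$. Then $N\iso\Lambda_0$.
\end{corollary}
\begin{proof}
The block is $\End_{\Lambda_0}(Q_0)$ for a progenerator $Q_0$. Let $Q$ be the projective $N$-module with $\bar Q\iso\bar Q_0$. Then $\End_N(Q)$ has the same reduction as the block. The decomposition matrices agree, so $K\otimes Q\iso K\otimes Q_0$, and we may view both endomorphism rings as orders in the same algebra. Both are self-dual with respect to $T_u$, because self-duality passes to matrix rings and their corners. Class sums show that the center of the block has the required dimension, and clearly $\nu_p(u_\chi)\geq-f$. By Theorem \ref{thm_main} the two orders are isomorphic, and hence so are their basic orders $N$ and $\Lambda_0$.
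\end{proof}

Nebe's orders are constructed to have the properties required of $N$ (see \cite{Neb2,Nebp} and \cite[Section 3]{Eis14}; we do not repeat this verification). Her conjecture therefore follows from Corollary \ref{cor_basic}, in the same way as in \cite{Eis14}.

\end{document}
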